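\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\oE}{\mathbb E}
\newcommand{\oP}{\mathbb P}
\newcommand{\PP}{{\cal P}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\adj}{{\rm adj}\,}
\newcommand{\vol}{{\rm vol}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}
\begin{center}
{\Large\bf A square root law for the semidefinite computation\\ of real radical ideals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A random system of $n$ forms of degree $d$ in $n+1$ variables has $d^n$ complex zeros but, on average, only $d^{n/2}$ real ones. We prove that the moment matrix method of Lasserre, Laurent and Rostalski takes advantage of this difference. On the unit sphere it finds the real radical ideal, with high probability, at relaxation order $d+O(n\sqrt{d\log d})$, whereas the known bounds are of order $nd$. For $n\ge\sqrt d$ the expected size of the moment matrix is $(d^n)^{1/2+o(1)}$ as $d\to\infty$, and the exponent $1/2$ is best possible. These results follow from a deterministic bound for all square systems with simple zeros, in which the condition number enters only through the square root of its logarithm. We also obtain a smoothed analysis and an error bound for inexact solutions of the semidefinite program.

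\medskip\noindent
{\bf AMS:} 14P05 13P15 65H10 90C22 60G15
\end{abstract}

\section{Introduction}

Finding the real solutions of a polynomial system, without paying for its complex solutions, is a basic goal of computational real algebraic geometry. Throughout, $x=(x_0,\ldots,x_n)$ with $n\ge1$, $q:=\sum_ix_i^2$, and $S$ is the unit sphere of $\oR^{n+1}$. We consider a system $h=(h_1,\ldots,h_n)$ of real forms of degrees $d_1,\ldots,d_n\ge2$ and set
$$d:=\max_id_i,\qquad D:=\prod_id_i,\qquad \rho:=\sum_i(d_i-1).$$
Thus $D$ is the B\'ezout number and $\rho$ is the Macaulay bound. Let
$$I:=\langle q-1,h_1,\ldots,h_n\rangle,\qquad V:=V_\oR(I)\subseteq S.$$
The real radical of $I$ is the vanishing ideal $I(V)$. An affine system is brought to this form by homogenization.

For $t\ge\lceil d/2\rceil$, the method of Lasserre, Laurent and Rostalski \cite{LLR} works with the spectrahedron
$$K_t:=\{y\mid y_0=1,\ M_t(y)\succeq0,\ M_{t-1}((q-1)y)=0,\ M_{t-\lceil d_i/2\rceil}(h_iy)=0\ \forall i\}.$$
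Here $y=(y_\alpha)_{|\alpha|\le2t}$ is a real sequence, $M_t(y):=(y_{\alpha+\beta})_{|\alpha|,|\beta|\le t}$ is its moment matrix, and $(gy)_\alpha:=\sum_\beta g_\beta y_{\alpha+\beta}$. One increases $t$ until $K_t$ is empty, in which case $V=\emptyset$, or until an element $y\in K_t$ of maximum rank satisfies
\begin{equation}\label{flat}
\rank M_k(y)=\rank M_{k-\lceil d/2\rceil}(y)\quad\text{for some }\lceil d/2\rceil\le k\le t.
\end{equation}
In the latter case $\Ker M_k(y)$ generates $I(V)$ and $\rank M_k(y)=|V|$ \cite[Prop.~4.4]{LLR}. We write $t^*(h)$ for the order at which this procedure stops. It is finite when $V$ is finite \cite[Prop.~4.6]{LLR}.

\medskip\noindent
{\bf\em Motivation.}
The method was introduced because real solutions can be far less numerous than complex ones. The standard example is a {\em Kostlan system}, where the coefficients of the $h_i$ are independent centered Gaussian variables and that of $x^\alpha$ has variance $d_i!/\alpha!$. Such a system has $D$ zeros in complex projective space, while the expected number of real ones is $\sqrt D$ \cite{Ko,SS}. A method based on the quotient algebra $\oR[x]/I$ handles matrices of size at least $D$. The rank of the final moment matrix counts only real zeros, but the cost of a semidefinite program depends on the size of the matrix and not on its rank. The question is therefore whether the {\em size} can also stay close to $\sqrt D$.

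\medskip\noindent
{\bf\em Related literature.}
For finite complex varieties, Laurent \cite{La} bounds the order of exact moment relaxations in terms of a basis of the quotient algebra. Hua and Qu \cite{HQ} and Baldi, Krick and Mourrain \cite{BKM} give bounds governed by the regularity of the ideal. For our systems these are of order $\rho$, and they do not distinguish real from complex zeros. Baumbach and Bender \cite{BB} reduce the matrices by exploiting sparsity. For polynomial optimization, Huang \cite{Hu} bounds the exact order in terms of conditioning parameters, with a dependence that is at least polynomial. Baldi, Kozhasov and Slot \cite{BKS} carry out an average-case analysis for positive forms on the sphere, with $n$ and $d$ fixed. We know of no earlier result showing that the method of \cite{LLR} stops, on typical systems, at an order $o(\rho)$.

Two known ideas are used below. The first is that a Kostlan form of degree $d$ is close, on the real sphere, to a polynomial of degree $O(\sqrt{d\log d})$. This was shown for fixed $n$ by Gichev \cite{Gi} and by Diatta and Lerario \cite{DL}. The second is Kronecker's interpolation formula, based on Bezoutians and the Euler--Jacobi theorem; see \cite[Ch.~1]{DE}.

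\medskip\noindent
{\bf\em Our contribution.}
Let $h'(z)$ be the Jacobian matrix of $h$ and let $\|h'\|$ be the maximum of its operator norm on the unit ball of $\oC^{n+1}$. For a unit vector $z\in\oC^{n+1}$ with $h(z)=0$, let $J(z)$ be the product of the $n$ singular values of $h'(z)$. Call $h$ {\em regular} if $J(z)\ne0$ for all such $z$. Then $h$ has exactly $D$ projective zeros, and we define
$$\kappa:=\max_z\frac{\|h'\|^n}{J(z)},\qquad \mu:=\max_z\frac{\|h'\|}{\sigma_{\min}(h'(z))},$$
the maxima being over the unit zeros. Thus $1\le\kappa\le\mu^n$. Set
\begin{equation}\label{defQ}
\nu:=\rho+2,\qquad N:=\binom{n+\nu}{n}+\binom{n+\nu-1}{n},\qquad Q:=N\kappa.
\end{equation}
As $n+\nu\le2nd$, we have $N\le2(2ed)^n\le(11d)^n$.

\begin{theorem}\label{main}
Let $h$ be regular, $s:=\lceil8\sqrt{\nu\ln Q}\,\rceil$ and $t\ge d+2s+2$. Then $K_t$ is the set of truncated moment sequences of probability measures on $V$. If $y\in K_t$ has maximum rank, then $\rank M_k(y)=|V|$ for $s+1\le k\le t$. In particular,
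$$t^*(h)\le d+2s+2\le d+4+20\,n\sqrt{d\ln(11d\mu)}.$$
\end{theorem}

So the order is $d+O(n\sqrt{d\ln d})$ even when $\kappa$ is as large as $d^{O(n)}$. We show that this covers random systems, and random perturbations of arbitrary systems. The letter $C$ denotes absolute constants, which may change from line to line.

\begin{theorem}\label{random}
Let $h=\bar h+g$, where $g$ is a Kostlan system and $\bar h$ is a fixed real system of the same degrees with $\|\bar h'\|\le R\sqrt n$, $R\ge1$. For every $\lambda\ge0$, with probability at least $1-2e^{-\lambda}$,
$$t^*(h)\le d+C\sqrt{nd\,\bigl(n\ln(dR)+\lambda\bigr)}.$$
\end{theorem}

\begin{corollary}[Square root law]\label{sqrt}
Let $h$ be a Kostlan system with all degrees equal to $d$, and let $m(h):=\binom{n+1+t^*(h)}{n+1}$ be the size of the last moment matrix.
\begin{description}
\item[(i)] We have
$$2\sqrt D\le\oE\,m(h)\le\bigl(Cd/n+C\sqrt{d\ln d}\bigr)^{n+1}.$$
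Hence $\oE\,m(h)=D^{1/2+o(1)}$ as $d\to\infty$, uniformly in $n\ge\sqrt d$.
\item[(ii)] For fixed $d\ge25$, with probability tending to $1$ as $n\to\infty$,
$$\tfrac16\,n\sqrt d\le t^*(h)\le C\,n\sqrt{d\ln d}.$$
\end{description}
\end{corollary}

\noindent
{\bf\em Further discussion.}
The algorithm of \cite{LLR} is used without any change and need not know $\kappa$. Some dependence on the coefficients is unavoidable. Indeed, if all $D$ zeros are real then $t^*(h)>\rho$, since forms of degree less than $\rho$ do not interpolate on a complete intersection.

We also prove the following complements.
\begin{description}
\item[(a)] Exactness is stable. If the equations $h_i=0$ are only nearly satisfied, then the real radical lies nearly in the kernel of $M_t(y)$, with an explicit constant (Proposition \ref{loj}).
\item[(b)] Further equations and inequalities can be added (Corollary \ref{ineq}). In particular, $n+1$ random forms have a sum of squares refutation of degree $O(d+n\sqrt{d\ln d})$, while every refutation without squares has degree larger than $(n+1)(d-2)$ (Corollary \ref{refute}).
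\item[(c)] The additive term $d$, which is the reason for the restriction $n\ge\sqrt d$, can be dropped if one accepts an exponentially small error (Proposition \ref{approx}).
\end{description}

The proof goes as follows. We construct a partition of unity $1=\sum_zE_z$ on $S$, indexed by all complex zeros, such that $\ell E_z\in I$ for every linear form $\ell$ vanishing at $z$. These identities have degree about $\rho$ and controlled norms. We truncate their expansions in spherical harmonics at degree $s$. The truncated identities may fail badly at complex points, but their errors are tiny on $S$, and a positive semidefinite moment matrix can detect this smallness. Positivity then makes the terms of the nonreal zeros negligible. Finally, a contraction argument in the style of Nakayama's lemma removes the errors altogether.

\medskip\noindent
{\bf\em Contents of the paper.}
Sections \ref{secpol} and \ref{secmom} collect estimates for polynomials on the sphere and for moment matrices. Theorem \ref{main} and its deterministic complements are proved in Section \ref{secmain}. Section \ref{secrandom} treats random systems.

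\section{Preliminaries on Polynomials on the Sphere}\label{secpol}

\subsection{Notation}

For $z,w\in\oC^{n+1}$, $z\cdot w:=\sum_iz_iw_i$ is the bilinear product and $|z|$ is the Hermitian norm. For a polynomial map $P$ on $\oC^{n+1}$, $\|P\|$ is the maximum of its norm on the complex unit ball. If $P$ has degree at most $k$, $k\ge1$, then
\begin{equation}\label{cauchy}
\|P'\|\le ek\|P\|.
\end{equation}
Indeed, by the maximum principle on complex lines through $0$, the map $P$ is bounded by $(1+1/k)^k\|P\|$ on the ball of radius $1+1/k$, and one applies Cauchy's estimate with radius $1/k$.

Let $\PP_k$ be the space of restrictions to $S$ of complex polynomials of degree at most $k$, and set $|f|_\infty:=\max_S|f|$. Then $\dim\PP_\nu=N$. We will often use the inequalities
\begin{equation}\label{sizes}
n,d\le\nu,\qquad 7\le2\nu+1\le N\le Q,\qquad D\le\binom{n+\rho}{n}\le N.
\end{equation}
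The sphere carries its uniform probability measure. If $(Y_j)$ is an orthonormal basis of $\PP_k$ in $L^2(S)$, then
\begin{equation}\label{addition}
\sum_j|Y_j|^2=\dim\PP_k\quad\text{on }S,
\end{equation}
because the left side does not depend on the basis and is thus invariant under rotations.

\subsection{Truncation and division}

Let $\Pi$ be the orthogonal projection of $L^2(S)$ onto $\PP_s$, where $s\ge1$, and set
$$\eta:=e^{-s^2/(4\nu)}.$$
The map $\Pi$ commutes with orthogonal transformations. It preserves parity and each space $\PP_k$. The next lemma is a deterministic version, explicit in $n$, of the approximation property in \cite{Gi,DL}.

\begin{lemma}\label{trunc}
If $P$ is a form of degree $k\le\nu$, then $|P-\Pi P|_\infty\le N^{3/2}\eta\|P\|$.
\end{lemma}

\begin{proof}
We may assume $k>s$ and $\|P\|=1$. Fix $\xi\in S$. For $\xi'\in S$ orthogonal to $\xi$ and $\theta\in\oC$ with imaginary part $\tau$,
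$$|\xi\cos\theta+\xi'\sin\theta|^2=\cosh2\tau\le e^{2\tau^2}.$$
So the trigonometric polynomial $P(\xi\cos\theta+\xi'\sin\theta)$ has modulus at most $e^{k\tau^2}$. Shifting the contour shows that its $j$th Fourier coefficient has modulus at most $\min_\tau e^{k\tau^2-|j|\tau}=e^{-j^2/(4k)}$.

Average over $\xi'$. The mean of $P$ over the orthogonal maps fixing $\xi$ is then $\sum_{j\le k}c_jT_j(\xi\cdot x)$ on $S$, where $T_j$ is the Chebyshev polynomial and $|c_j|\le2e^{-j^2/(4k)}$. Hence
$$(P-\Pi P)(\xi)=(f-\Pi f)(\xi),\quad\text{where } f:=\sum_{s<j\le k}c_jT_j(\xi\cdot x).$$
The function $f-\Pi f\in\PP_\nu$ has $L^2$ norm at most $|f|_\infty\le2\nu\eta\le N\eta$. By (\ref{addition}), its value at $\xi$ has modulus at most $N^{3/2}\eta$.
\end{proof}

\begin{lemma}\label{divide}
Let $b\in S$ and let $m_1,\ldots,m_n$ be a real orthonormal basis of $b^\perp$. Assume that $r\in\PP_k$, $1\le k\le\nu$, is even or odd and that $r(b)=0$. Then $r=\sum_j(m_j\cdot x)r_j$ with $r_j\in\PP_{k-1}$ and $|r_j|_\infty\le N|r|_\infty$.
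\end{lemma}

\begin{proof}
By the parity assumption, $r$ is the restriction of a form $P$ of degree at most $k$. Bernstein's inequality on great circles and Euler's identity give $|\partial_{m_j}P|\le2k|r|_\infty$ on $S$, and so on the real unit ball. Since $P$ vanishes on the line $\oR b$, we can take
$$r_j(x):=\int_0^1(\partial_{m_j}P)\bigl(\tau x+(1-\tau)(b\cdot x)b\bigr)\,d\tau.\qedhere$$
\end{proof}

\subsection{Nonreal zeros}

Every point of complex projective space has a unit representative $z$ with $q(z)\ge0$. It can be written
\begin{equation}\label{angle}
z=\xi\cos\theta+i\xi'\sin\theta,\qquad\xi,\xi'\in S,\quad\xi\cdot\xi'=0,\quad0\le\theta\le\pi/4.
\end{equation}
We write $\theta=\theta(z)$. Thus $|q(z)|=\cos2\theta$, and the point is real if and only if $\theta=0$.

\begin{lemma}\label{far}
If $z$ is a nonreal zero of $h$, then $J(z)\le4d\,\|h'\|^n\sin\theta(z)$.
\end{lemma}

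\begin{proof}
The point $\bar z=z-2i\xi'\sin\theta$ is also a zero. Taylor's formula on the segment $[z,\bar z]$, with (\ref{cauchy}) applied to $h'$, gives $|h'(z)\xi'|\le ed\|h'\|\sin\theta$. Now $h'(z)z=0$, and the component of $\xi'$ Hermitian orthogonal to $z$ has length $\cos\theta\ge1/\sqrt2$. Hence $\sigma_{\min}(h'(z))\le\sqrt2\,ed\|h'\|\sin\theta$. The other singular values are at most $\|h'\|$.
\end{proof}

\section{Preliminaries on Moment Matrices}\label{secmom}

Define the set
$$K_t(S):=\{y\mid y_0=1,\ M_t(y)\succeq0,\ M_{t-1}((q-1)y)=0\},$$
which does not involve $h$ and contains $K_t$. A polynomial vanishing on $S$ is a multiple of $q-1$. Therefore each $y\in K_t(S)$ defines a linear form $L_y$ on $\PP_{2t}$ by $L_y(x^\alpha):=y_\alpha$. On $\PP_t$ we obtain a positive semidefinite Hermitian form and a seminorm,
$$\langle f,g\rangle_y:=L_y(f\bar g),\qquad\|f\|_y:=L_y(|f|^2)^{1/2}.$$
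A real polynomial $f$ lies in $\Ker M_t(y)$ exactly when $\|f\|_y=0$. The following lemma transfers estimates on the real sphere to the moment matrix.

\begin{lemma}\label{mult}
Let $y\in K_t(S)$.
\begin{description}
\item[(i)] If $r\in\PP_k$ and $f\in\PP_{t-k}$ with $k\le\min(\nu,t)$, then $\|rf\|_y\le\sqrt N\,|r|_\infty\|f\|_y$.
\item[(ii)] If $m\in S$ and $f\in\PP_{t-1}$, then $\|(m\cdot x)f\|_y\le\|f\|_y$.
\item[(iii)] For $z$ as in (\ref{angle}), there are unit vectors $m_1,\ldots,m_n\in\oC^{n+1}$ with $m_j\cdot z=0$ such that
$$\sin^2\theta\,\|f\|_y^2\le\sum_j\|(m_j\cdot x)f\|_y^2\quad\text{for all }f\in\PP_{t-1}.$$
\end{description}
\end{lemma}

\begin{proof}
(i) For $r\neq0$, complete $r/\|r\|_{L^2}$ to an orthonormal basis of $\PP_k$, multiply (\ref{addition}) by $|f|^2$ and apply $L_y$.

(ii) The form $q-(m\cdot x)^2$ is a sum of squares of linear forms.

(iii) Take $m_1:=\xi\sin\theta+i\xi'\cos\theta$, and let $m_2,\ldots,m_n$ be a real orthonormal basis of $\{\xi,\xi'\}^\perp$. For real $x$,
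$$\sum_j|m_j\cdot x|^2-q(x)\sin^2\theta=\cos2\theta\,(\xi'\cdot x)^2+\cos^2\theta\sum_{j\ge2}(m_j\cdot x)^2.$$
Multiply by $|f|^2$ and apply $L_y$.
\end{proof}

\section{The order of the semidefinite characterization}\label{secmain}

In this section $h$ is regular. Multiplying $h$ by a nonzero constant changes neither $K_t$ nor $Q$, so we assume $\|h'\|=1$. Then $\|h\|\le1$ as well. Let $Z$ be a set of unit representatives of the $D$ projective zeros, chosen as in (\ref{angle}), and let $Z_\oR$ be the set of real ones. Thus $V=\{\pm a\mid a\in Z_\oR\}$.

\subsection{A partition of unity with controlled norms}

Let $\rho'$ be the even element of $\{\rho,\rho+1\}$, so that $\rho'+1\le\nu$.

\begin{proposition}\label{partition}
There are forms $E_z$ $(z\in Z)$ of degree $\rho'$, real for $z\in Z_\oR$, with the following properties.
\begin{description}
\item[(i)] $\sum_{z\in Z}E_z=q^{\rho'/2}$.
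\item[(ii)] If $m\in\oC^{n+1}$ is a unit vector with $m\cdot z=0$, then $(m\cdot x)E_z=\sum_iA_ih_i$, where $A_i$ is a form of degree $\rho'+1-d_i$ and $\|A_i\|\le\sqrt2\,Q$.
\item[(iii)] $\|E_z\|\le2Q^2$, and $E_a(b)=\delta_{ab}$ for $a,b\in Z_\oR$.
\end{description}
\end{proposition}

\begin{proof}
We write Kronecker's formula in an affine chart and then average over all real charts.

Let $u\in S$ satisfy $u\cdot z\ne0$ for all $z\in Z$. This holds for almost all $u$. For $x,w$ in the complex hyperplane $H:=\{x\mid u\cdot x=1\}$, consider the Bezoutian
$${\cal B}(x,w):=\det\begin{pmatrix}\int_0^1h'(\tau x+(1-\tau)w)\,d\tau\\ u^T\end{pmatrix},$$
a polynomial of total degree at most $\rho$. The matrix maps $x-w$ to $(h(x)-h(w),0)$. So ${\cal B}(w',w)=0$ for distinct zeros $w,w'\in H$. Moreover, ${\cal B}(w,w)$ is the Jacobian determinant of $h|_H$, up to a constant sign.

The system $h|_H$ has simple zeros and none at infinity. The Euler--Jacobi theorem (see \cite[Ch.~1]{DE}) states that then $\sum_wp(w)/{\cal B}(w,w)=0$ whenever $\deg p<\rho$, the sum being over the zeros in $H$. In ${\cal B}(x,w)$, the coefficient of a nonconstant monomial in $x$ has degree less than $\rho$ in $w$. So $\sum_w{\cal B}(x,w)/{\cal B}(w,w)$ is constant on $H$, and evaluation at a zero gives
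\begin{equation}\label{kron}
\sum_w\frac{{\cal B}(x,w)}{{\cal B}(w,w)}=1\qquad(x\in H).
\end{equation}

We now homogenize. For $z\in Z$ and $x\in\oC^{n+1}$, set
$$G_z(x):=\begin{pmatrix}\int_0^1h'\bigl(\tau(u\cdot z)x+(1-\tau)(u\cdot x)z\bigr)\,d\tau\\ u^T\end{pmatrix}.$$
As $h'(z)z=0$, the determinant of the matrix obtained by appending a row $c^T$ to $h'(z)$ equals $j(z)(c\cdot z)$ for some scalar $j(z)$. The choice $c=\bar z$ shows that $|j(z)|=J(z)\ge1/\kappa$. For $w=z/(u\cdot z)$, the homogeneity of the rows gives
$${\cal B}(w,w)=j(z)(u\cdot z)^{1-\rho},\qquad\det G_z(x)=(u\cdot x)^\rho(u\cdot z)^\rho\,{\cal B}\Bigl(\frac{x}{u\cdot x},w\Bigr).$$
Thus (\ref{kron}) becomes an identity between forms of degree $\rho$:
\begin{equation}\label{chart}
(u\cdot x)^\rho=\sum_{z\in Z}E_{z,u}(x),\qquad E_{z,u}:=\frac{\det G_z}{j(z)\,(u\cdot z)}.
\end{equation}

Next we bound these forms uniformly in $u$. The matrix $G_z(x)$ maps $(u\cdot z)x-(u\cdot x)z$ to the vector with entries $(u\cdot z)^{d_i}h_i(x)$ $(i\le n)$ and $0$. Let $m$ be as in (ii). Multiplying by $m^T\adj G_z(x)$, we obtain
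\begin{equation}\label{cofactor}
(m\cdot x)E_{z,u}=\sum_iA_{i,u}h_i,\qquad A_{i,u}:=\frac{(u\cdot z)^{d_i-2}}{j(z)}\,(m^T\adj G_z)_i.
\end{equation}
Here $A_{i,u}$ is a form of degree $\rho+1-d_i$. For $|x|\le1$, the argument of $h'$ in $G_z(x)$ lies in the unit ball. Hence $G_z^*G_z\preceq{\rm Id}+uu^T$, the singular values of $G_z$ are at most $\sqrt2,1,\ldots,1$, and $\adj G_z$ has operator norm at most $\sqrt2$. As $d_i\ge2$, the vector $(A_{i,u}(x))_i$ has norm at most $\sqrt2\,\kappa$.

It follows that $P:=(m\cdot x)E_{z,u}$ satisfies $\|P\|\le\sqrt2\,\kappa$. For $|x|\le1$, the point $x-(m\cdot x)\bar m$ lies in the unit ball and is a zero of $P$. So (\ref{cauchy}) gives $|P(x)|\le e\nu\|P\|\,|m\cdot x|$, that is,
$$\|E_{z,u}\|\le\sqrt2\,e\nu\kappa\le2Q.$$

Finally, $\int_S(u\cdot x)^{\rho'}du=c_0\,q^{\rho'/2}$, where
$$c_0=\prod_{l=0}^{\rho'/2-1}\frac{2l+1}{n+1+2l}\ge\prod_{l=0}^{\rho'/2-1}\frac{l+1}{n+1+l}=\binom{n+\rho'/2}{n}^{-1}\ge\frac1N.$$
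Define $E_z:=c_0^{-1}\int_S(u\cdot x)^{\rho'-\rho}E_{z,u}\,du$, and define $A_i$ from $A_{i,u}$ in the same way. Then (i), (ii) and the norm bound in (iii) follow from (\ref{chart}), (\ref{cofactor}) and the above estimates. If $b\in Z_\oR$ and $z\ne b$, choose $m$ with $m\cdot z=0\ne m\cdot b$. Then (ii) gives $E_z(b)=0$, and (i) gives $E_b(b)=1$.
\end{proof}

\subsection{Lowering the degree}

Let $s\ge8\sqrt{\nu\ln Q}$ be an integer, so that $\eta\le Q^{-16}$. Set
$$\varepsilon:=Q^9\eta\le Q^{-7},\qquad\sigma:=\min(s,\rho').$$

\begin{proposition}\label{low}
There are even functions $F_z\in\PP_\sigma$ $(z\in Z)$, real for $z\in Z_\oR$, with the following properties.
\begin{description}
\item[(i)] $|1-\sum_{z\in Z}F_z|_\infty\le\varepsilon$.
\item[(ii)] If $m$ is a unit vector with $m\cdot z=0$, then
\begin{equation}\label{near}
(m\cdot x)F_z=\sum_iB_ih_i+r\quad\text{on }S,
\end{equation}
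where $B_i\in\PP_{\min(s,\rho'+1-d_i)}\subseteq\PP_\sigma$, $|B_i|_\infty\le2Q$, and $r\in\PP_{\min(\nu,s+d)}$ is odd with $|r|_\infty\le\varepsilon$.
\item[(iii)] $|F_z|_\infty\le3Q^2$, and $F_a(b)=\delta_{ab}$ for $a,b\in Z_\oR$.
\end{description}
\end{proposition}

\begin{proof}
Set $\varepsilon_0:=Q^4\eta$ and $B_i:=\Pi A_i$. Lemma \ref{trunc}, Proposition \ref{partition} and (\ref{sizes}) give
$$|E_z-\Pi E_z|_\infty\le2Q^{7/2}\eta\le\varepsilon_0,\qquad\sum_i|A_i-B_i|_\infty\le\sqrt2\,Q^{7/2}\eta\le\varepsilon_0.$$
In particular $|B_i|_\infty\le2Q$ and $|\Pi E_z|_\infty\le\frac52Q^2$. For nonreal $z$, set $F_z:=\Pi E_z$.

For the real zeros we restore exact interpolation. The matrix $((\Pi E_a)(b))_{a,b\in Z_\oR}$ differs from the identity by at most $Q\varepsilon_0\le1/2$ in the maximum row sum norm. So it has an inverse $(c_{ab})$, which differs from the identity by at most $2Q\varepsilon_0$. Set $F_a:=\sum_bc_{ab}\Pi E_b$. Then $F_a(b)=\delta_{ab}$ and $|F_a-\Pi E_a|_\infty\le5Q^3\varepsilon_0$, which proves (iii).

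As $\sum_z\Pi E_z=\Pi1=1$, the left side of (i) is at most $5Q^4\varepsilon_0\le\varepsilon$. The function $r$ defined by (\ref{near}) is odd and has the stated degree. It equals $(m\cdot x)(F_z-E_z)+\sum_i(A_i-B_i)h_i$, so that $|r|_\infty\le(5Q^3+2)\varepsilon_0\le\varepsilon$.
\end{proof}

For each $a\in Z_\oR$, fix a real orthonormal basis $m_{a,1},\ldots,m_{a,n}$ of $a^\perp$. Define
$$F_0:=1-\sum_{a\in Z_\oR}F_a,\qquad w_{a,j}:=(m_{a,j}\cdot x)F_a.$$
These functions lie in $\PP_{\sigma+1}$ and vanish on $V$. They satisfy $|F_0|_\infty\le Q^4$ and $|w_{a,j}|_\infty\le Q^3$. For $v=\pm a\in V$, define also
$$p_v:=\tfrac12(1+v\cdot x)F_a\in\PP_{s+1},$$
so that $p_v(v')=\delta_{vv'}$ on $V$. Given $y\in K_t(S)$, set
$$W:=\max_{a,j}\|w_{a,j}\|_y,$$
with $W:=0$ if $V=\emptyset$. The two numbers $W$ and $\|F_0\|_y$ control the whole real radical. Below, $\|p\|_1$ is the sum of the moduli of the coefficients of $p$.

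\begin{lemma}\label{reduce}
Let $t\ge s+2$ and $y\in K_t(S)$. Then every $p\in I(V)$ of degree at most $t$ satisfies
$$\|p\|_y\le\bigl(\|F_0\|_y+2tQ^2W\bigr)\|p\|_1.$$
\end{lemma}

\begin{proof}
Let $v=\pm a$. We have $x=(v\cdot x)v+\sum_j(m_{a,j}\cdot x)m_{a,j}$ and, on $S$, $1-(v\cdot x)^2=\sum_j(m_{a,j}\cdot x)^2$. This gives the vector identity
$$(x-v)p_v=\tfrac12\sum_j\bigl[(1+v\cdot x)m_{a,j}-(m_{a,j}\cdot x)v\bigr]w_{a,j}.$$
By Lemma \ref{mult}(ii), $\|(x_i-v_i)p_v\|_y\le2nW$ for each $i$.

Set $\Delta_\alpha:=x^\alpha-\sum_{v\in V}v^\alpha p_v$. Then $\Delta_0=F_0$ and, with $e_i$ the $i$th unit vector,
$$\Delta_{\alpha+e_i}=x_i\Delta_\alpha+\sum_{v\in V}v^\alpha(x_i-v_i)p_v.$$
Since $2n|V|\le2Q^2$, induction and Lemma \ref{mult}(ii) give $\|\Delta_\alpha\|_y\le\|F_0\|_y+2|\alpha|Q^2W$ for $|\alpha|\le t$. If $p=\sum_\alpha c_\alpha x^\alpha$ vanishes on $V$, then $p=\sum_\alpha c_\alpha\Delta_\alpha$.
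\end{proof}

\subsection{Removing the errors}

The next inequality has no additive error term, although it is derived from the approximate identities (\ref{near}).

\begin{proposition}\label{loj}
Let $t\ge d+2s+2$ and $y\in K_t(S)$, and set $\gamma:=L_y(\sum_ih_i^2)^{1/2}$. Then every $p\in I(V)$ of degree at most $t$ satisfies
$$\|p\|_y\le t\,Q^{18}\,\gamma\,\|p\|_1.$$
\end{proposition}

\begin{proof}
Until the last line of the proof, all functions whose seminorm is taken have degree at most $d+2s+1\le t$. For $f\in\PP_{\sigma+1}\subseteq\PP_\nu$ and $B_i$ as in (\ref{near}), two applications of Lemma \ref{mult}(i) give
\begin{equation}\label{idealpart}
\Bigl\|f\sum_iB_ih_i\Bigr\|_y\le n\cdot N\cdot2Q\,|f|_\infty\gamma\le Q^3|f|_\infty\gamma.
\end{equation}

{\em Step 1: the nonreal zeros.} Let $z\in Z\setminus Z_\oR$ and $f\in\PP_{\sigma+1}$. By Lemma \ref{far}, $1/\sin\theta(z)\le4d\kappa\le2Q$. Apply Lemma \ref{mult}(iii) to $F_zf$, and estimate each term by (\ref{near}), (\ref{idealpart}) and Lemma \ref{mult}(i). We get
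$$\|F_zf\|_y\le2Q\sqrt n\,\bigl(\sqrt N\varepsilon\|f\|_y+Q^3|f|_\infty\gamma\bigr)\le2Q^2\varepsilon\|f\|_y+Q^5|f|_\infty\gamma.$$
Now $F_0=(1-\sum_{z\in Z}F_z)+\sum_{z\notin Z_\oR}F_z$. With Proposition \ref{low}(i) and $D\le Q$, this gives
\begin{equation}\label{Fzero}
\|F_0f\|_y\le Q^4\varepsilon\|f\|_y+Q^6|f|_\infty\gamma\qquad(f\in\PP_{\sigma+1}).
\end{equation}

{\em Step 2: localization at a real zero.} Let $b\in Z_\oR$ and let $r\in\PP_{\min(\nu,s+d)}$ be even or odd with $r(b)=0$. By Lemma \ref{divide}, $F_br=\sum_jr_jw_{b,j}$ with $|r_j|_\infty\le N|r|_\infty$. Lemma \ref{mult}(i) yields
\begin{equation}\label{local}
\|F_br\|_y\le nN^{3/2}|r|_\infty W\le Q^{5/2}|r|_\infty W.
\end{equation}

{\em Step 3: the bound on $W$.} Let $w=w_{a,j}$, and write $w=\sum_iB_ih_i+r$ as in (\ref{near}). Since $w$ and the $h_i$ vanish on $V$, so does the error $r$. Thus (\ref{idealpart}) and (\ref{local}) give
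$$\|F_bw\|_y\le Q^6\gamma+Q^{5/2}\varepsilon W\quad\text{for all }b\in Z_\oR.$$
Use the identity $w=F_0w+\sum_bF_bw$ and (\ref{Fzero}), and take the maximum over $a,j$:
$$W\le(Q^4+Q^{7/2})\varepsilon W+(Q^9+Q^7)\gamma.$$
As $\varepsilon\le Q^{-7}$, the coefficient of $W$ on the right is less than $1/2$. Hence $W\le Q^{10}\gamma$.

{\em Step 4: the bound on $F_0$.} The function $F_0$ is even and vanishes on $V$. Use the identity $F_0=F_0F_0+\sum_bF_bF_0$, together with (\ref{Fzero}) and (\ref{local}):
$$\|F_0\|_y\le Q^4\varepsilon\|F_0\|_y+Q^{10}\gamma+Q^{15/2}W.$$
Since $Q^4\varepsilon\le Q^{-3}$ and $Q\ge7$, this gives $\|F_0\|_y\le Q^{18}\gamma$.

Lemma \ref{reduce} now gives $\|p\|_y\le(Q^{18}+2tQ^{12})\gamma\|p\|_1\le tQ^{18}\gamma\|p\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The moments of a probability measure on $V$ belong to $K_t$. Conversely, let $y\in K_t$. As $t>d$, the constraints imply $L_y(h_i^2)=0$. By Proposition \ref{loj}, every element of $I(V)$ of degree at most $t$ has seminorm zero. If $V=\emptyset$, this contradicts $\|1\|_y=1$, so that $K_t=\emptyset$.

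Otherwise, $(x_i-v_i)p_v$ and $x^\alpha-\sum_vv^\alpha p_v$ $(|\alpha|\le t)$ have seminorm zero. For $v\ne v'$ in $V$, choose $i$ with $v_i\ne v'_i$. Then
$$v_i\langle p_v,p_{v'}\rangle_y=L_y(x_ip_vp_{v'})=v'_i\langle p_v,p_{v'}\rangle_y,$$
so $\langle p_v,p_{v'}\rangle_y=0$. With $\lambda_v:=\|p_v\|_y^2\ge0$, we find
$$y_{\alpha+\beta}=\langle x^\alpha,x^\beta\rangle_y=\sum_{v\in V}\lambda_vv^{\alpha+\beta}\qquad(|\alpha|,|\beta|\le t).$$
So $y$ comes from a probability measure on $V$.

The $p_v$ are interpolation polynomials of degree at most $s+1$. Hence, for $s+1\le k\le t$, $\rank M_k(y)$ is the number of positive weights $\lambda_v$, which is $|V|$ when the rank is maximum. In that case (\ref{flat}) holds with $k=t$. The last inequality of the theorem follows from $\nu\le\frac32nd$ and $Q\le(11d\mu)^n$.
\end{proof}

\subsection{Additional constraints and truncated equations}

\begin{corollary}\label{ineq}
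Let $s,t$ be as in Theorem \ref{main}, and let $g_1,\ldots,g_k\in\oR[x]$ satisfy $t_j:=t-\lceil\deg(g_j)/2\rceil\ge s+1$. Then the sequences $y\in K_t$ with $M_{t_j}(g_jy)\succeq0$ for all $j$ are exactly the moment sequences of probability measures on $\{v\in V\mid g_j(v)\ge0\ \forall j\}$.
\end{corollary}

\begin{proof}
Such measures satisfy the constraints. Conversely, the constraints give $\lambda_vg_j(v)=L_y(g_jp_v^2)\ge0$.
\end{proof}

An extra equation is covered by using two opposite inequalities. We next remove the term $d$ from the order by truncating the equations themselves. Recall that $\|h'\|=1$.

\begin{proposition}\label{approx}
Let $s\ge8\sqrt{\nu\ln Q}$ be an integer, $t:=2s$ and $\tilde h_i:=\Pi h_i$. Set
$$\tilde K_t:=\Bigl\{y\in K_t(S)\ \Big|\ L_y\Bigl(\sum_i\tilde h_i^2\Bigr)\le N^4\eta^2\Bigr\}.$$
Then $\tilde K_t$ contains the moment sequences of all probability measures on $V$. Moreover, for $y\in\tilde K_t$ and $p\in I(V)$ of degree at most $t$,
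$$\|p\|_y\le t\,Q^{13}e^{-s^2/(4\nu)}\|p\|_1.$$
\end{proposition}

\begin{proof}
By Lemma \ref{trunc}, $|h_i-\tilde h_i|_\infty\le N^{3/2}\eta$, which gives the first claim. It also shows that (\ref{near}) holds with $\tilde h_i$ in place of $h_i$ and with a remainder in $\PP_{\min(\nu,t)}$ bounded by $2\varepsilon$ on $S$. By Lemma \ref{mult}(i),
$$\|(m\cdot x)F_z\|_y\le2nQ\sqrt N\cdot N^2\eta+2\sqrt N\varepsilon\le Q\varepsilon.$$
Thus $W\le Q\varepsilon$. For nonreal $z$, Lemmas \ref{far} and \ref{mult}(iii) give $\|F_z\|_y\le2Q^{5/2}\varepsilon$. Hence $\|F_0\|_y\le(\sqrt N+2Q^{7/2})\varepsilon\le Q^4\varepsilon$, and Lemma \ref{reduce} gives $\|p\|_y\le tQ^4\varepsilon\|p\|_1$.
\end{proof}

\section{Random Systems}\label{secrandom}

\subsection{The condition number}

The number $\kappa$ involves the complex zeros of a real random system. Their density is singular along the real locus, and Lemma \ref{far} compensates for this.

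\begin{proposition}\label{cond}
Let $h=\bar h+g$ be as in Theorem \ref{random}. Then $h$ is almost surely regular and, with probability at least $1-2e^{-\lambda}$,
$$\ln Q\le Cn\ln(dR)+2\lambda.$$
\end{proposition}

\begin{proof}
The nonregular systems lie in a proper algebraic subset, which has probability zero. We use the covariance formula $\oE\,g_i(z)g_i(w)=(z\cdot w)^{d_i}$. For a unit vector $z$, it shows that $g_i(z)\in\oC=\oR^2$ is a centered Gaussian vector whose covariance matrix has the eigenvalues
\begin{equation}\label{cov}
\tfrac12\bigl(1\pm\cos^{d_i}2\theta(z)\bigr).
\end{equation}

{\em Step 1: the norm.} The eigenvalues (\ref{cov}) have sum $1$. By convexity, $\oE\,e^{|g_i(z)|^2/4}\le\sqrt2$, and therefore $\oP(|g(z)|^2>4X)\le2^{n/2}e^{-X}$ for all $X>0$. The complex unit sphere has a $1/(2ed)$-net with at most $(1+4ed)^{2n+2}\le(12d)^{4n}$ points. By (\ref{cauchy}), $\|g\|$ is at most twice the maximum of $|g|$ on this net, and $\|g'\|\le ed\|g\|$. Take $X:=4n\ln(14d)+\lambda$. With probability at least $1-e^{-\lambda}$,
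\begin{equation}\label{normT}
\|h'\|\le T:=R\sqrt n+11d\sqrt X.
\end{equation}
Note that $1\le T^2/n\le CR^2d^3(1+\lambda/n)$.

{\em Step 2: the Jacobians.} We use the argument behind the Kac--Rice formula. Regard $|h|$ as a function on projective space by evaluating at unit representatives. Let $B^k_\delta$ be a ball of radius $\delta$ in $\oR^k$. Near a simple real zero $a$, the set $\{|h|<\delta\}\subseteq\oR P^n$ has volume $(1+o(1))\vol(B^n_\delta)/J(a)$ as $\delta\to0$. For $x\in S$, the density of $h(x)$ is at most $(2\pi)^{-n/2}$. The lemma of Fatou and the theorem of Fubini give
\begin{equation}\label{KRreal}
\oE\sum_{a\in Z_\oR}\frac1{J(a)}\le(2\pi)^{-n/2}\,\frac{\pi^{(n+1)/2}}{\Gamma(\frac{n+1}2)}\le\Bigl(\frac Cn\Bigr)^{n/2}.
\end{equation}

Give $\oC P^n$ the Fubini--Study metric of total volume $\pi^n/n!$. Near a simple zero $z$, the set $\{|h|<\delta\}$ has volume $(1+o(1))\vol(B^{2n}_\delta)/J(z)^2$. By (\ref{cov}), at a nonreal point the density of $h(z)\in\oR^{2n}$ is at most $(\pi\sin2\theta)^{-n}$. The same argument gives
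$$\oE\sum_{z\in Z}\frac{\sin\theta(z)}{J(z)^2}\le\int_{\oC P^n}\frac{\sin\theta}{(\pi\sin2\theta)^n}.$$

For a uniform point of $\oC P^n$, the variable $\sin2\theta$ has density $n\tau^{n-1}$ on $[0,1]$. To see this, represent the point by a standard complex Gaussian vector. The Gram matrix $A$ of its real and imaginary parts has the Wishart density, proportional to $(\det A)^{(n-2)/2}e^{-{\rm tr}A/2}$. Write $A=\frac12({\rm tr}A)({\rm Id}+A_0)$. The traceless matrix $A_0$ has eigenvalues $\pm c$, where $c=\cos2\theta$. It ranges over a unit disc with radial coordinate $c$, with density proportional to $(1-c^2)^{(n-2)/2}$. Thus $\oP(\sin2\theta\le\tau)=\tau^n$. Since $\sin\theta\le\sin2\theta$, we conclude that
\begin{equation}\label{KRcomplex}
\oE\sum_{z\in Z}\frac{\sin\theta(z)}{J(z)^2}\le\frac1{n!}\int_0^1\tau^{1-n}\,n\tau^{n-1}d\tau=\frac n{n!}.
\end{equation}

{\em Step 3: conclusion.} When (\ref{normT}) holds, Lemma \ref{far} gives
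$$\kappa\le U:=T^n\sum_{a\in Z_\oR}\frac1{J(a)}+4dT^{2n}\sum_{z\in Z}\frac{\sin\theta(z)}{J(z)^2}.$$
By (\ref{KRreal}) and (\ref{KRcomplex}), $\oE\,U\le d(CT^2/n)^n$. By Markov's inequality, $U\le e^\lambda\oE\,U$ with probability at least $1-e^{-\lambda}$. When both events occur,
$$\ln\kappa\le\lambda+\ln d+n\ln(CR^2d^3)+n\ln(1+\lambda/n)\le Cn\ln(dR)+2\lambda.$$
It remains to add $\ln N\le n\ln(11d)$.
\end{proof}

Theorem \ref{random} follows at once from Theorem \ref{main} and Proposition \ref{cond}.

\subsection{The square root law}

\begin{proof}[Proof of Corollary \ref{sqrt}]
When the method stops with $V\neq\emptyset$, a submatrix of the moment matrix has rank $|V|$. So $m(h)\ge|V|$ in all cases.

(i) The lower bound follows from the formula $\oE|V|=2\sqrt D$ of \cite{Ko,SS}. By Theorem \ref{random},
$$t^*(h)\le d+Cn\sqrt{d\ln d}\,(1+Y/n)^{1/2}$$
for a random variable $Y\ge0$ with $\oP(Y>\lambda)\le2e^{-\lambda}$. Use the inequalities
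$$\binom{n+1+t}{n+1}\le\Bigl(e+\frac{et}{n+1}\Bigr)^{n+1},\qquad(1+Y/n)^{(n+1)/2}\le2^{n+1}e^{Y/4}.$$
As $\oE\,e^{Y/4}\le C$, they give the upper bound. For $n\ge\sqrt d$, it is at most $(Cd\ln d)^{(n+1)/2}=D^{1/2+o(1)}$.

(ii) The upper bound is Theorem \ref{random} with $\lambda=n$. For the lower bound we use the theorem of Subag \cite{Su}: for fixed $d$, the ratio $|V|/\oE|V|$ tends to $1$ in probability as $n\to\infty$. So $m(h)\ge d^{n/2}$ with probability tending to $1$. The above bound on the binomial coefficient then gives $t^*(h)\ge(\sqrt d/e-1-o(1))n$, and $\sqrt d/e-1>\sqrt d/6$ for $d\ge25$.
\end{proof}

\begin{remark}
For a Kostlan system with equal degrees, Proposition \ref{cond} shows that Proposition \ref{approx} applies at order $Cn\sqrt{d\ln d}$ with probability at least $1-2/D$. Indexed by a basis of $\PP_t$, the matrices then have size at most $(Cd\ln d)^{n/2}$. So the approximate version of the square root law holds for every $n$.
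\end{remark}

\subsection{Overdetermined systems}

\begin{corollary}\label{refute}
Let $h_0,\ldots,h_n$ be independent Kostlan forms of degree $d\ge2$.
\begin{description}
\item[(i)] With probability at least $1-2d^{-n}$, there is an identity
\begin{equation}\label{cert}
-1=\sum_jf_j^2+\sum_{i=0}^nu_ih_i+u(q-1)
\end{equation}
in $\oR[x]$ whose terms have degree at most $2d+Cn\sqrt{d\ln d}$.
\item[(ii)] Almost surely, every identity (\ref{cert}) without the squares $f_j^2$ has a term of degree larger than $(n+1)(d-2)$.
\end{description}
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{main} and Proposition \ref{cond} to $h_1,\ldots,h_n$, with $\lambda=n\ln d$ and $t=d+2s+2$. Almost surely $h_0$ has no zero on $V$. By Corollary \ref{ineq}, no $y\in K_t$ satisfies $M_{t-\lceil d/2\rceil}(h_0y)=0$.

The right sides of (\ref{cert}) with terms of degree at most $2t$ form a convex cone. If it misses $-1$, then some nonzero linear form $L$ on the polynomials of degree at most $2t$ is nonnegative on it. The argument of Lemma \ref{mult}(ii) and the Cauchy--Schwarz inequality give $|L(x^\alpha)|\le L(1)$ for $|\alpha|\le2t$. So $L(1)>0$, and $L/L(1)$ gives a sequence $y$ of the kind just excluded.

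(ii) Consider an identity without squares, with terms of degree at most $k$. Taking even parts on $S$ and homogenizing, we get $q^j\in\langle h_0,\ldots,h_n\rangle$ for $j=\lfloor k/2\rfloor$. For $h_i=x_i^d$ this membership fails whenever $j\le(n+1)\lfloor(d-1)/2\rfloor$, since $q^j$ then contains a monomial with all exponents less than $d$. The degree $2j$ part of the ideal has the same dimension for all regular sequences, so the membership fails for generic forms as well. Hence $k\ge2j>(n+1)(d-2)$.
\end{proof}

\section{Concluding Remarks}

For random dense systems with $n\ge\sqrt d$ and $d$ large, the moment matrices of \cite{LLR} have essentially the size of the real solution set. The gain comes from positive semidefiniteness, which is used twice: to make polynomials that are small on the real sphere negligible, and to discard the nonreal zeros.

The results have three limitations. First, the constants are not optimized, and the bound improves on $\rho$ only when $n$ and $d$ are large. Nothing is gained for quadrics. Second, a factor $\sqrt{\ln d}$ separates the two bounds in Corollary \ref{sqrt}(ii). Third, the analysis assumes finitely many complex zeros, all simple, whereas the method only needs $V$ to be finite. We do not know whether Theorem \ref{main} holds with a condition number that depends only on the behaviour of $h$ on the real sphere.

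\end{document}
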